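\documentclass[a4paper]{elsarticle}
\usepackage{amssymb,amsmath}

\def\qed{\relax\ifmmode\hskip2em\blacksquare\else\unskip\nobreak\hfill\hskip1em$\blacksquare$\fi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lL}{\mathsf{L}}
\newcommand{\lR}{\mathsf{R}}
\newcommand{\lM}{\mathsf{M}}
\newcommand{\NL}{\mathcal{L}}
\newcommand{\NR}{\mathcal{R}}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{openpb}{Open Problem}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}
\title{Ergodicity Does Not Imply Mixing for Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A cellular automaton which is ergodic for the uniform measure is always
  weakly mixing, and it has been an open problem whether it must be mixing.
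  We construct a reversible one-dimensional cellular automaton which is
  ergodic and rigid: some of its powers converge in measure to the identity.
  It is therefore not mixing, and its spectrum is singular continuous. More
  generally, when it starts from any Bernoulli measure of full support, its
  time averages approach the uniform measure along a sequence of times at
  which almost all cells are back in their initial states.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Every surjective cellular automaton preserves the uniform measure
\cite{Hedlund}, so one can ask for its place in the ergodic hierarchy. For
general transformations, ergodicity, weak mixing and mixing are three different
properties, and a generic transformation has the second without the third
\cite{Halmos,Rokhlin}. For cellular automata the first two coincide, because
they commute with the shift (see \cite{Pivato}).

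The classical examples suggest that the third could coincide with them too.
The permutivity conditions used to prove ergodicity also give mixing
\cite{Willson,Kleveland}, and ergodic linear automata are mixing (see
\cite{CFMM,ChangChang,Pivato}). The existence of a weakly mixing cellular
automaton which is not mixing is stated as an open problem by
Chemlal~\cite{Chemlal}. The difficulty is that the usual way to obtain
recurrence is to confine the dynamics between walls, whereas ergodicity
forbids permanent walls. In addition, the initial configuration is random, so
no part of it can be assumed to be correctly initialized.

In this paper we solve the problem with an automaton that is ergodic and
\emph{rigid} (theorem~\ref{thm:main} and corollary~\ref{cor:main}). Informally,
it works as follows:
\begin{itemize}
\item a configuration is cut into finite \emph{zones}, each of which runs a
  reversible machine;
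\item adjacent zones sometimes merge and split again, according to a hierarchy
  of nested intervals called \emph{nodes};
\item the nodes of a given length form only six periodic orbits, so a long
  node runs through enough words to look uniformly random on average;
\item the scales of the hierarchy are so far apart that a typical node
  completes its orbit long before the next scale disturbs it.
\end{itemize}
The last item gives rigidity and the previous one gives ergodicity. The same
argument applies to non-uniform initial measures. Convergence of their time
averages to the uniform measure is well known for linear automata
\cite{Lind,HST}. Here it comes together with an almost perfect return of the
initial configuration.

Several ingredients are borrowed. The general plan is that of approximation by
periodic transformations \cite{KatokStepin,AnosovKatok}. Locating a head by
arrows which point at it is a standard way to embed machines in cellular
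automata \cite{KariOllinger,Bulking2}. Making a computation reversible by an
Euler tour of its configuration tree is due to Lange, McKenzie and
Tapp~\cite{LMT}, after Sipser~\cite{Sipser}. Joining cycles by transpositions
is classical for shift registers~\cite{Golomb}.

\paragraph{Overview of the paper}
Section~\ref{sec:machines} builds reversible machines in which every possible
zone has a prescribed role. Section~\ref{sec:ca} defines the automaton.
Section~\ref{sec:cycles} determines its cycles on nodes and is the core of the
proof. Section~\ref{sec:random} turns to random configurations and proves the
main theorem.

\subsection{Definitions}

Let $S$ be a finite set and $\sigma$ the shift of $S^\ZZ$. A \emph{cellular
  automaton} (CA) is a continuous map $F:S^\ZZ\to S^\ZZ$ commuting with
$\sigma$. Equivalently, it is given by a local rule of some radius $r_F$. It is
\emph{reversible} if it is bijective. We denote by $\mu$ the uniform Bernoulli
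measure. A surjective CA $F$ is:
\begin{itemize}
\item \emph{ergodic} if its invariant functions in $L^2(\mu)$ are constant;
\item \emph{weakly mixing} if its eigenfunctions in $L^2(\mu)$ are constant;
\item \emph{mixing} if $\mu(A\cap F^{-t}B)\to\mu(A)\mu(B)$ for all Borel sets
  $A,B$;
\item \emph{rigid} if there are $T_k\to\infty$ with $f\circ F^{T_k}\to f$ in
  $L^2(\mu)$ for all $f\in L^2(\mu)$.
\end{itemize}
We refer to \cite{Walters} for standard ergodic theory. A $\sigma$-invariant
and $\sigma$-ergodic probability measure $\nu$ is \emph{non-degenerate} if there
is $c>0$ such that $\nu[ua]\geq c\,\nu[u]$ for every word $u$ and letter $a$,
where $[u]$ is the cylinder of $u$. All Bernoulli measures of full support are
non-degenerate.

\section{Machines on Zones}
\label{sec:machines}

In this section we work inside a single zone. Throughout the paper we use the
scales
\[N_1=2,\qquad N_{k+1}=2^{2^{2^{2^{N_k}}}}.\]
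For $N_k\leq n<N_{k+1}$ we put $\chi(n)=\lL$ if $k$ is even and $\chi(n)=\lR$
if $k$ is odd. The symbol $\chi(n)$ is computable in space $O(n)$.

\subsection{Zones}

The state set of our CA is
\[S=\{\ra,\la\}\times Q\times\Gamma\times\{0,\ldots,W-1\}^2.\]
The finite sets $\Gamma$ and $Q$ and the integer $W$ will be fixed in this
order.

A \emph{zone} of length $n\geq2$ is a word of $S^n$ whose arrows read
$\ra^h\la^{n-h}$ with $1\leq h\leq n-1$. We say that its \emph{head} is at
position $h$, and its \emph{head state} is the $Q$-component of cell $h$. The
remaining information is its \emph{content}, which consists of four tracks:
\begin{itemize}
\item two \emph{digit tracks} in $\{0,\ldots,W-1\}^n$;
\item the \emph{work track} in $\Gamma^n$;
\item the \emph{register track} $r_1\cdots r_{n-1}$, which lists the
  $Q$-components of the cells other than $h$.
\end{itemize}
We identify $\Gamma$ and $Q$ with initial segments of the non-negative
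integers. Reading the four tracks in this order, each from left to right, gives
the mixed-radix expansion (least significant digit first) of a number
\begin{equation}\label{eq:content}
  z=i+W^nj+W^{2n}l,\qquad 0\leq i,j<W^n.
\end{equation}
The set of contents is thus $Z_n=\ZZ/K_n\ZZ$ with
$K_n=W^{2n}|\Gamma|^n|Q|^{n-1}$. Zones of length $n$ are exactly the triples
$(q,h,z)\in Q\times\{1,\ldots,n-1\}\times Z_n$.

A partial map on zones is \emph{local} if it preserves the length, moves the
head by at most one position, and reads and modifies only the head state and the
content at bounded distance from the head. It may also see an end of the zone
lying within that distance. Note that moving the head just changes one arrow
and exchanges the $Q$-components of two adjacent cells.

Cut a configuration in the middle of each occurrence of $\la\ra$. The finite
pieces are zones. A local permutation of zones, applied around every head,
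preserves the cuts and defines a CA. If the inverse permutation is local too,
this CA is reversible: the two CA are mutually inverse on the dense set of
configurations with only finite pieces.

\subsection{Running a Machine in Both Directions}

Let $\Lambda=\{\lL,\lR,\lR',\lM\}$. Its elements are called \emph{lanes}.

\begin{defn}
  A \emph{machine} is a local partial map on triples $(q,h,z)$, where $q$ ranges
  over an auxiliary finite set $Q_0$ containing distinct states
  $\mathrm{start}_\lambda$ and $\mathrm{stop}_\lambda$ for $\lambda\in\Lambda$.
  For $p=(\lambda,z)$, we call $(\mathrm{start}_\lambda,1,z)$ the \emph{source}
  $p$ and $(\mathrm{stop}_\lambda,1,z)$ the \emph{root} $p$. We require that the
  map is undefined exactly on roots and that every triple eventually reaches a
  root. The machine \emph{computes} a permutation $\pi$ of $\Lambda\times Z_n$
  if each source $p$ reaches the root $\pi(p)$.
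\end{defn}

The graph of such a machine is a forest, and each tree contains exactly one
source and one root. We denote by $t(p)$ the number of vertices in the tree of
source $p$.

\begin{lm}
  \label{lm:tour}
  Consider a machine computing $\pi$ in which every triple has fewer than
  $\kappa$ preimages. There is a set of $4\kappa|Q_0|$ new head states such that
  the triples with these states are partitioned into paths, two for each $p$:
  \begin{itemize}
  \item a \emph{forward path}, leading from source $p$ to root $\pi(p)$;
  \item a \emph{backward path}, leading from root $\pi(p)$ to source $p$.
  \end{itemize}
  Each has $2\kappa\,t(p)$ elements, the source and the root being excluded.
  Successor and predecessor along the paths are local, including the steps which
  enter and leave them.
\end{lm}
\begin{pf}
  Give each vertex $v$ the slots $(v,i)$, $i\in\ZZ/\kappa\ZZ$. Attach the
  outgoing edge to slot $0$ and the incoming edges to other slots, ordering the
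  preimages by what they look like near the head. Let $\iota$ exchange the two
  slots of each edge and fix unused slots. Let $E$ be $\iota$ followed by
  $(v,i)\mapsto(v,i+1)$. Both $E$ and $E^{-1}$ are local. If the edges of a
  tree are added one at a time, each joins two different cycles. Hence the slots
  of the tree of $p$ form one cycle of $E$, of length $T=\kappa\,t(p)$.

  Distinguish slot $0$ of the source and slot $0$ of the root, and let $\ell$ be
  the number of steps of $E$ from the former to the latter. Take three copies of
  the set of slots. Use $E$ on the first and $E^{-1}$ on the second. On the
  third, double each element and use $E^{-1}$ at half speed. A path begins at a
  distinguished slot of the first copy. Each time it arrives at a distinguished
  slot it passes to the next copy, and after the third copy it leaves.

  Starting from the source, the three stages have lengths $\ell$, $\ell$ and
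  $2(T-\ell)$, and lead to the root. Starting from the root, they have lengths
  $T-\ell$, $T-\ell$ and $2\ell$, and lead to the source. Both sums equal $2T$,
  and the two paths partition the three copies.\qed
\end{pf}

\subsection{A Counter}

We need only one permutation, namely
\[\pi(\lambda,z)=(\phi_z(\lambda),z+1).\]
Here $\phi_0$ and $\phi_1$ exchange $\lR$ and $\lR'$, $\phi_2$ exchanges $\lM$
and $\chi(n)$, and all other $\phi_z$ are the identity. It has three cycles:
\begin{enumerate}
\item one through all pairs $(\lL,z)$;
\item one through $(\lR',1)$ and all pairs $(\lR,z)$ with $z\neq1$;
\item one through $(\lR,1)$ and all pairs $(\lR',z)$ with $z\neq1$.
\end{enumerate}
The pairs $(\lM,z)$ are consecutive, and are inserted between $(\chi(n),2)$ and
$(\chi(n),3)$.

\begin{lm}
  \label{lm:counter}
  For a suitable $\Gamma$, and for all $Q$ and $W\geq4$, some machine computes
  $\pi$ for every $n\geq2$ and has the following properties:
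  \begin{enumerate}
  \item $Q_0$ and the bound $\kappa$ are independent of $Q$ and $W$;
  \item $t(\lambda,z)$ depends only on $n$ and on the work track of $z$.
  \end{enumerate}
\end{lm}
\begin{pf}
  The lane is a component of the head state which influences nothing else. The
  machine has two phases.

  The first phase uses only the work track. It scans this track, and ends if it
  finds a non-zero letter. Otherwise it simulates a linear-space computation of
  $\chi(n)$, keeps the answer in its state and erases the track. The simulation
  performs one step per complete sweep. Each such sweep also increments an
  $n$-digit counter kept on the work track, and an overflow makes the machine
  proceed to the erasure. The base of the counter is large enough for the
  intended computation to finish. Thus the phase ends from every triple, and it
  restores the content when started from a source.

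  The second phase starts at position $1$ and adds $1$ to $z$. It sweeps the four
  tracks in turn from left to right, returning to position $1$ after each, and
  keeps the carry in its state. At position $n-1$ it treats the last two digits
  of a track of length $n$. Meanwhile a finite automaton checks whether the
  content read is $0$, $1$ or $2$. This determines, with the answer of the first
  phase, the permutation $\phi_z$ which is applied to the lane on entering a stop
  state. In a stop state the head walks to position $1$. Since the content $2$
  has a zero work track, the machine computes $\pi$.

  The first phase modifies only letters of $\Gamma$. For a given state and
  position, a step of the second phase acts bijectively on the content. This
  gives the first property.

  For the second, fix a triple up to its lane. The four choices of lane lead to
  four roots with the same content and distinct lanes. So $t(\lambda,z)$ is the
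  number of lane-free triples whose final content is $z+1$. From a given state
  and position of the second phase, the rest of the run adds a constant to the
  content. Each such state and position therefore contributes exactly one triple.
  The first phase contributes the triples from which it ends with content $z$,
  and their number depends only on $n$ and the work track of $z$.\qed
\end{pf}

\section{The Automaton}
\label{sec:ca}

Our CA is a composition $F=J\circ G$, where $G$ acts inside zones and $J$ merges
and splits them. We define them in turn.

\subsection{Inside a Zone}

The set $Q$ consists of the states given by lemma~\ref{lm:tour} for the machine
of lemma~\ref{lm:counter}, together with the following ones, where
$\lambda\in\Lambda$ and $\eps,\eta\in\{+,-\}$:
\begin{itemize}
\item \emph{walking} states $w^\ra_{\lambda,\eps}$ and $w^\la_{\lambda,\eps}$;
\item \emph{spare} states $e_\eps$ and $e'_\eps$;
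\item \emph{searching} states $s^\ra_\omega$ and $s^\la_\omega$, of \emph{type}
  $\omega=(\eps,\eta)$.
\end{itemize}
The size of $Q$ is well defined by the first property of
lemma~\ref{lm:counter}. We now fix a power of two $W\geq4|Q||\Gamma|$. We also
fix two distinct non-zero register values $m_\lR$ and $m_{\lR'}$, called
\emph{markers}.

To each $p=(\lambda,z)$ and each sign $\eps$ we associate a \emph{visit}
$V(p,\eps)$. This is a sequence of zones of content $z$, which starts and ends
with the head at position~$1$. We omit $z$ from the notation of these zones.

\paragraph{Lanes $\lL$, $\lR$ and $\lR'$}
The head goes through positions $1,\ldots,n-1$ in state $w^\ra_{\lambda,\eps}$,
then through $n-1,\ldots,1$ in state $w^\la_{\lambda,\eps}$. In two cases the
visit has one \emph{extra zone}:
\begin{itemize}
\item $(e_\eps,1)$ if $\lambda=\lR'$;
\item $(e'_\eps,1)$ if $\lambda=\lL$ and the number $j$ in \eqref{eq:content} is
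  odd.
\end{itemize}
The parity of $j$ can be read in the first cell. The extra zone comes last if
$\eps=+$ and first if $\eps=-$.

\paragraph{Lane $\lM$}
A position $h$ is \emph{marked} if $2\leq h\leq n-2$ and $r_h$ is a marker. A
searching head moves in the direction of its arrow, except that it turns round
as follows:
\begin{align*}
  (s^\ra_\omega,h)&\mapsto(s^\la_\omega,h)&&\text{if $h$ is marked,}\\
  (s^\la_\omega,h)&\mapsto(s^\ra_\omega,h)&&\text{if $h-1$ is marked.}
\end{align*}
The \emph{outward walk} goes through $(w^\ra_{\lM,\eps},h)$, $(e_\eps,h)$,
$(e'_\eps,h)$ for $h=1,\ldots,n-1$, skipping the extra zones already used
above. The \emph{return walk} goes through $(w^\la_{\lM,\eps},h)$ for
$h=n-1,\ldots,1$.

Put $\alpha=(+,\eps)$ and $\beta=(-,-\eps)$. The visit starts at
$(s^\ra_\alpha,1)$, and when a searching head reaches an end of the zone it
continues according to
\begin{align*}
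  (s^\la_\alpha,1)&\mapsto(s^\ra_\beta,1),\\
  (s^\la_\beta,1)&\mapsto\text{outward walk}\mapsto(s^\la_\alpha,n-1),\\
  (s^\ra_\alpha,n-1)&\mapsto(s^\la_\beta,n-1),\\
  (s^\ra_\beta,n-1)&\mapsto\text{return walk, which ends the visit.}
\end{align*}

If no position is marked, the visit consists of six crossings of the zone:
$s^\ra_\alpha$, $s^\la_\beta$, the outward walk, $s^\la_\alpha$, $s^\ra_\beta$
and the return walk. Otherwise, cut $\{1,\ldots,n-1\}$ after each marked
position. The visit makes a round trip of type $\alpha$ and then one of type
$\beta$ in the first interval, walks out, does the same in the last interval, and
returns. In each remaining interval, the searching zones of a given type form a
cycle, which we call a \emph{loop}.

\paragraph{The permutation $G$}
Every zone belongs to exactly one path, visit or loop. We define $G$ as the
successor map, after making the connections
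\begin{align*}
  V(p,+)&\mapsto\text{forward path of $p$}\mapsto V(\pi(p),+),\\
  V(\pi(p),-)&\mapsto\text{backward path of $p$}\mapsto V(p,-).
\end{align*}
Both $G$ and $G^{-1}$ are local, so $G$ is a reversible CA. Apart from loops, it
has six cycles on zones of length $n$, two for each cycle of $\pi$.

The zones in the visits and paths of $(\lambda,z)$ are said to have \emph{lane}
$\lambda$. Zones in loops have lane $\lM$.

\begin{lm}
  \label{lm:count}
  The number of zones of length $n$ in each lane is a multiple of $W^{2n}$.
\end{lm}
\begin{pf}
  The paths contribute $4\kappa\sum_zt(\lambda,z)$, and $t$ does not depend on the
  digit tracks. For a given content, the number of other zones in the lane is
  even, because the two signs contribute equally, and it depends only on $n$ and
  the parity of $j$. Their total is thus a multiple of $K_n$.\qed
\end{pf}

\subsection{Merging and Splitting}

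\begin{defn}
  A \emph{right offer} of sign $\eps$ is a zone $(w^\ra_{\lL,\eps},n-1,z)$. A
  \emph{left offer} of sign $\eta$ is a zone $(w^\ra_{\lambda,\eta},1,z)$ with
  $\lambda\in\{\lR,\lR'\}$. A \emph{meeting} of type $(\eps,\eta)$ is a right
  offer of sign $\eps$ followed by a left offer of sign $\eta$. A
  \emph{junction} of type $\omega$ is a zone $(s^\ra_\omega,h,z)$ in which $h$ is
  marked.
\end{defn}

The map $J$ exchanges the following two patterns wherever they occur. Only the
arrows and the $Q$-components are shown, the other components being unchanged:
\[
\begin{array}{cccc}
  \ra&\la&\ra&\la\\
  w^\ra_{\lL,\eps}&q&w^\ra_{\lambda,\eta}&q'
\end{array}
\quad\longleftrightarrow\quad
\begin{array}{cccc}
  \ra&\ra&\la&\la\\
  q&s^\ra_{(\eps,\eta)}&m_\lambda&q'
\end{array}
\]
Here $q,q'\in Q$ and $\lambda\in\{\lR,\lR'\}$. The only overlap allowed by the
arrows is that of two left-hand patterns along two cells, and the head states
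exclude it. So $J$ is a well-defined CA and an involution.

It replaces a meeting of zones of lengths $a$ and $b$ by a junction of the same
type, of length $a+b$ and with its head at position $a$, and conversely. The
tracks are concatenated, with $m_\lambda$ inserted between the two register
tracks. This is a bijection between meetings and junctions.

From now on $F$ denotes the reversible CA $J\circ G$.

\section{Cycle Structure}
\label{sec:cycles}

A \emph{chain} is a concatenation of finitely many zones. The maps $G$, $J$ and
$F$ act on chains, with no interaction at the two ends. In this section we
describe the cycles of $F$ on a family of chains into which every chain
decomposes.

\subsection{Nodes}

\begin{defn}
  \emph{Nodes} are chains, each having a \emph{side} $\lL$ or $\lR$. They are
  defined inductively.
  \begin{itemize}
  \item A zone of length $n$ is a node. Its side is $\lL$ if its lane is $\lL$,
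    $\lR$ if its lane is $\lR$ or $\lR'$, and $\chi(n)$ if its lane is $\lM$.
  \item If $u$ is a node of side $\lL$ and $v$ is a node of side $\lR$, then
    $uv$ is a \emph{composite} node, of side $\chi(|uv|)$.
  \end{itemize}
  We denote by $\NL_n$ and $\NR_n$ the sets of nodes of length $n$ and of side
  $\lL$ and $\lR$ respectively.
\end{defn}

\begin{lm}
  \label{lm:nested}
  A node has only one derivation, hence only one side. Two nodes occurring in a
  chain are disjoint or nested. Moreover, $|\NL_n|$ and $|\NR_n|$ are multiples
  of $W^{2n}$.
\end{lm}
\begin{pf}
  Start from the list of zones of a chain, and repeatedly join two adjacent
  derivation trees whose sides are $\lL$ and $\lR$ in this order. Two different
  available joins involve disjoint pairs of trees, so they commute. The final
  forest is therefore independent of the order of the joins. Any derivation of
  any node in the chain can be performed first, so it is a subtree of this
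  forest. This proves the first two assertions.

  In particular there are exactly $\sum_{a+b=n}|\NL_a||\NR_b|$ composite nodes of
  length $n$. The last assertion follows from lemma~\ref{lm:count} by
  induction.\qed
\end{pf}

\begin{lm}
  \label{lm:ends}
  Let $u$ be a chain such that $F(u)$ is a node. If $G(u)$ ends with a right
  offer, or begins with a left offer, then $F(u)$ consists of this offer alone.
\end{lm}
\begin{pf}
  A right offer at the end of $G(u)$ is not touched by $J$, so it is the last
  zone of $F(u)$. It has side $\lL$. But the last zone of a composite node has
  side $\lR$, by induction on the derivation. So $F(u)$ is a single zone. The
  other case is symmetric.\qed
\end{pf}

\subsection{Six Cycles for Each Length}

For an offer $o$, let $\bar o$ be the offer with the same lane and content and
the opposite sign. On a cycle of $F$ of length $P$, the choice of an origin
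gives each element a \emph{date} in $\ZZ/P\ZZ$. Two cycles $C^+$ and $C^-$ form a
\emph{mirror pair} if:
\begin{itemize}
\item they have the same length;
\item $C^\eps$ contains at least one offer, and all its offers have sign $\eps$;
\item for suitable origins, $o\mapsto\bar o$ is a bijection between their offers
  which changes each date into its opposite.
\end{itemize}

\begin{thm}
  \label{thm:cycles}
  For every $n\geq2$ the following holds.
  \begin{enumerate}
  \item $\NL_n$ is the union of one mirror pair of cycles of $F$, and $\NR_n$ is
    the union of two mirror pairs.
  \item The cycles in $\NR_n$ have odd length.
  \item If $C$ is a cycle in $\NL_n$ and $g$ is an odd divisor of $|C|$, then the
    dates of the offers of $C$ with a zero register track cover all residues
    modulo~$g$.
  \item The composite nodes of length $n$ all lie in one mirror pair, half of
    them in each cycle.
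  \end{enumerate}
\end{thm}
\begin{pf}
  We proceed by induction on $n$. For $n\leq3$ there are no composite nodes and
  no junctions, and the argument does not use the induction hypothesis.

  \emph{Step 1: comparison with a product.} For $a+b=n$, let $H$ be the
  permutation $uv\mapsto F(u)F(v)$ of $\NL_a\NR_b$. These sets partition the
  composite nodes of length $n$. By lemma~\ref{lm:ends}, we have $F(uv)=H(uv)$
  unless $H(uv)$ is a meeting, in which case $F(uv)$ is the corresponding
  junction. For a zone $w$, we have $F(w)=G(w)$ unless $G(w)$ is a junction, in
  which case $F(w)$ is the corresponding meeting.

  Call a junction \emph{principal} if its head is on the first marked position,
  and use the same word for its meeting. A junction which is not principal lies
  on a loop, and is the only junction of that loop. Its sole effect is thus to
  insert the loop into an orbit of $H$, just before the corresponding meeting.

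  \emph{Step 2: every orbit of $H$ contains a principal meeting.} Such an orbit
  lies in a product $CD$ of cycles $C\subseteq\NL_a$ and $D\subseteq\NR_b$. It
  consists of all pairs whose dates have a given difference modulo
  $g=\gcd(|C|,|D|)$. By assertion 2 for $b$, the number $g$ is odd. Choose an
  offer of $D$. By assertion 3 for $a$, some offer of $C$ with a zero register
  track has the required date. These two offers form a principal meeting on the
  orbit.

  For a principal meeting $m$, let $\rho(m)$ be the next principal meeting on its
  $H$-orbit. It has the same type as $m$. The \emph{arc} of $m$ is the part of its
  $F$-orbit which starts at $m$ and stops just before the junction of $\rho(m)$.
  By what precedes, the arcs partition the set of composite nodes and zones in
  loops.

  Let $\bar m$ be obtained from $m$ by changing both signs. Since the cycles of
  lengths $a$ and $b$ come in mirror pairs, two meetings satisfy $H^t(m)=m'$ if
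  and only if $H^t(\overline{m'})=\bar m$. Being principal does not depend on
  signs, so
  \begin{equation}\label{eq:undo}
    \rho\bigl(\overline{\rho(m)}\bigr)=\bar m.
  \end{equation}

  \emph{Step 3: the arcs are inserted in the visits of lane $\lM$.} Fix $\eps$,
  and let $\alpha=(+,\eps)$ and $\beta=(-,-\eps)$ as before. Follow $F$ from the
  first zone of $V((\lM,z),\eps)$. If $z$ has no marked position, the visit is
  unchanged. Otherwise let $m$ be the principal meeting of type $\alpha$ whose
  junction has content $z$, and let $z'$ be the content of the junction of
  $\rho(m)$. The orbit does the following.
  \begin{itemize}
  \item It searches to the right with type $\alpha$ and content $z$, runs through
    the arc of $m$, and comes back to position $1$ with content $z'$.
  \item It searches to the right with type $\beta$ and content $z'$, and runs
    through the arc of $\overline{\rho(m)}$. By \eqref{eq:undo}, it comes back to
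    position $1$ with content~$z$.
  \item It finishes the visit as $G$ does.
  \end{itemize}
  So the modified visit begins and ends with the same zones as the original one.
  The map $z\mapsto z'$ permutes the contents having a marked position. Hence the
  modified visits of sign $\eps$, taken together, contain exactly once each zone
  of the original visits of lane $\lM$ and sign $\eps$, and each arc of type
  $\alpha$ or~$\beta$.

  It follows that the nodes of length $n$ form six cycles of $F$, obtained by
  lengthening the six cycles of $G$ described in section~\ref{sec:ca}. The
  modified visits and the paths of lane $\lM$ form two uninterrupted
  \emph{stretches}, one for each sign. They lie in the two cycles coming from the
  cycle of $\pi$ through $(\chi(n),2)$. Thus two of the six cycles make up $\NL_n$
  and four make up $\NR_n$.

  The composite nodes in the stretch of sign $\eps$ are those of the products
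  $C^+D^{\eps}$ and $C^-D^{-\eps}$, for all mirror pairs $C^\pm$ in $\NL_a$ and
  $D^\pm$ in $\NR_b$ with $a+b=n$. This is half of them, which gives assertion 4
  once assertion 1 is proved. The stretches also contain equally many zones, so
  they have the same length. Their total length is a multiple of $W^{2n}$ by
  lemmas~\ref{lm:count} and~\ref{lm:nested}. Each of them therefore has even
  length.

  \emph{Step 4: dates.} Let $p$ be outside lane $\lM$, and let $p'$ be the next
  such element of its $\pi$-cycle. Each visit of $p$ or $p'$ contains exactly one
  offer. Let $\delta(p)\in\{0,1\}$ be the number of extra zones in a visit of $p$.
  The time from the offer of $V(p,+)$ to that of $V(p',+)$ is
  \begin{equation}\label{eq:gap}
    2(n-1)+2\kappa\,t(p)+\delta(p),
  \end{equation}
  plus the length of a stretch if $p'\neq\pi(p)$. Because of the way we placed
  the extra zones, the time from the offer of $V(p',-)$ to that of $V(p,-)$ is the
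  same. This proves assertion 1.

  By \eqref{eq:gap}, the length of a cycle in $\NR_n$ has the parity of its
  number of visits of lane $\lR'$. This number is $1$ or $K_n-1$, which proves
  assertion 2.

  For assertion 3 it suffices to consider the cycle $C$ of sign $+$. The number
  $2|C|=|\NL_n|$ is at most $|S|^n$ and is a multiple of the power of two
  $W^{2n}$. Hence
  \[g\leq(2|Q||\Gamma|)^n\leq W^n/4.\]
  The contents $3\leq z<W^{2n}$ have zero work and register tracks. By
  lemma~\ref{lm:counter}, the quantity $\tau=2(n-1)+2\kappa\,t(\lL,z)$ is the same
  for all of them. Now let $z=i+2yW^n$ with $0\leq i<g$ and $1\leq y\leq g$.
  Exactly $yW^n$ smaller contents have an odd $j$. By \eqref{eq:gap}, the date of
  the offer of content $z$ is, up to an additive constant,
  \[\tau\,(i+2yW^n)+yW^n.\]
  Put $d=\gcd(\tau,g)$. As $d$ is odd, the choice of $y$ gives this expression
  any prescribed residue modulo $d$. The choice of $i$ then adds any multiple of
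  $d$ modulo~$g$. This proves assertion 3.\qed
\end{pf}

\begin{cor}
  \label{cor:indep}
  If $u_1,\ldots,u_s$ are the maximal nodes of a chain $u$, from left to right,
  then $F^t(u)=F^t(u_1)\cdots F^t(u_s)$ for all $t\geq0$.
\end{cor}
\begin{pf}
  By maximality, no $u_i$ of side $\lL$ is followed by a node $u_{i+1}$ of side
  $\lR$. By theorem~\ref{thm:cycles}, $F$ maps nodes to nodes of the same side.
  By lemma~\ref{lm:ends}, no meeting can then occur across two of them.\qed
\end{pf}

\section{Random Configurations}
\label{sec:random}

We now draw $x$ according to a non-degenerate measure $\nu$, so that $x$ is almost
surely a concatenation of zones. We show that the origin lies in a long node
which evolves on its own for many of its periods.

\subsection{Blocks}

A \emph{$k$-block} of $x$ is either a zone of length at least $N_{k+1}$, or a node
of $x$ which is maximal among those of length less than $N_{k+1}$. By
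lemma~\ref{lm:nested}, the $k$-blocks partition $\ZZ$, and the partition gets
coarser as $k$ grows. Let $B_k$ be the interval occupied by the $k$-block which
contains $0$. Put
\[A_k=2^{N_k^2},\qquad T_k=\bigl(|S|^{2A_k+1}\bigr)!\]
Then $\log_2\log_2\log_2T_k=N_k^2+O(1)$, so $T_k=o(N_{k+1})$. An event depending
on $k$ is called \emph{likely} if its probability tends to $1$.

\begin{lm}
  \label{lm:blocks}
  For every $m$, it is likely that $[-m,m]\subseteq B_k\subseteq[-A_k,A_k]$.
\end{lm}
\begin{pf}
  Call \emph{seed} a zone of length $N_k$ and side $\chi(N_k)$. A seed is present
  wherever a certain word of length $N_k+2$ occurs. So the probability that a
  given interval of length $A_k$ contains no seed is at most
  \[\bigl(1-c^{N_k+2}\bigr)^{\lfloor A_k/(N_k+2)\rfloor},\]
  which tends to $0$.

  If $\chi(N_k)=\lL$, a seed is the first zone of its $k$-block. Indeed, it would
  otherwise lie in the right factor of a composite node inside the block. This
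  factor has side $\lR$ and its length is in $[N_k,N_{k+1})$, so it can be neither
  composite nor equal to the seed. Symmetrically, if $\chi(N_k)=\lR$, a seed is the
  last zone of its $k$-block. It is likely that both $[-A_k,-1]$ and $[1,A_k]$
  contain a seed, and the second inclusion follows.

  The sets of left ends of $k$-blocks decrease to a set $I(x)$. For the first
  inclusion it is enough to prove that $I(x)$ is almost surely empty. Suppose not.
  By ergodicity of $\sigma$, it is then almost surely unbounded in both directions,
  and it cuts $x$ into nodes which are contained in no larger node. Among these, a
  node of side $\lL$ is never followed by one of side $\lR$, so the side changes at
  most once. By Poincar\'e recurrence it almost surely never changes, and by
  ergodicity it is almost surely equal to some fixed side.

  Take $k$ large such that $\chi(N_k)$ is the other side. Every seed then lies in
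  a node of length at least $N_{k+1}$. Since $[1,A_k]$ is likely to contain a
  seed, $I(x)$ misses $[-N_{k+1}/3,0]$ or $[A_k+1,N_{k+1}/3]$ with probability
  tending to $1$ along these $k$. But $I(x)$ is stationary and almost surely
  non-empty, so the probability that it misses an interval tends to $0$ as the
  length of the interval grows. This is a contradiction.\qed
\end{pf}

\begin{lm}
  \label{lm:isolated}
  It is likely that $F^t(x)|_{B_k}=F^t(x|_{B_k})$ for all $0\leq t\leq T_k$.
\end{lm}
\begin{pf}
  Let $r_F\geq2$ be a radius of $F$ and put $D_k=A_k+r_FT_k$. Let $u$ be the
  shortest chain of zones of $x$ which covers $[-D_k,D_k]$. The length of the zone
  containing a given cell is finite, with a law which does not depend on the cell.
  So it is likely that $|u|<N_{k+1}$ and $B_k\subseteq[-A_k,A_k]$.

  In that case $x|_{B_k}$ is a maximal node of $u$. The cells of a chain at
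  distance at least $r_F$ from its ends are updated by the local rule of $F$.
  Therefore $F^t(x)$ and $F^t(u)$ agree on $[-A_k,A_k]$ for $t\leq T_k$, and
  corollary~\ref{cor:indep} concludes.\qed
\end{pf}

The next lemma says that the cycles containing composite nodes have almost full
entropy.

\begin{lm}
  \label{lm:many}
  The number $c_n$ of composite nodes of length $n$ satisfies
  $c_n^{1/n}\to|S|$.
\end{lm}
\begin{pf}
  Under $\mu$, the probability that $|B_k|=n$ is at most
  $n(|\NL_n|+|\NR_n|)|S|^{-n}$, for every $k$. By lemma~\ref{lm:blocks} these
  bounds are not summable. Fix $1<\theta<|S|$. There is then some $b$ with
  $|\NL_b|>\theta^b$ or $|\NR_b|>\theta^b$. We suppose the latter, the other case
  being symmetric.

  Take a zone of side $\lL$ and length $N_k$, with $k$ even. Append elements of
  $\NR_b$ to it as long as the length stays below $N_{k+1}$. This gives
  $|\NR_b|^{(a-N_k)/b}$ elements of $\NL_a$ for some $a\geq N_{k+1}-b$. If $k$ is
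  large enough, we get $|\NL_a|>\theta^a$.

  Now let $n$ be large and start from a zone of length $2$. If the current node has
  side $\lL$, append any element of $\NR_b$. Otherwise prepend any element of
  $\NL_a$. Repeat while at least $a+b+2$ cells are missing to reach length $n$, and
  finish with one zone of the appropriate side and length. The sequence of sides
  does not depend on the choices made, so distinct choices give distinct nodes.
  Hence $c_n\geq\theta^{n-a-b-4}$.\qed
\end{pf}

\subsection{Recurrence and Equidistribution}

We can now state and prove the main result.

\begin{thm}
  \label{thm:main}
  For every non-degenerate measure $\nu$ and every continuous
  $f:S^\ZZ\to\mathbb{R}$, the reversible CA $F$ satisfies, in $\nu$-probability,
  \[f\circ F^{T_k}\longrightarrow f\qquad\text{and}\qquad
  \frac1{T_k}\sum_{t<T_k}f\circ F^t\longrightarrow\int f\,d\mu.\]
\end{thm}
\begin{pf}
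  We may suppose that $|f|\leq1$ and that $f$ depends only on cells
  $0,\ldots,m-1$. Assume the likely events of lemmas~\ref{lm:blocks}
  and~\ref{lm:isolated}. The cycle of the node $x|_{B_k}$ has at most
  $|S|^{2A_k+1}$ elements, so its length divides $T_k$. This gives
  $f(F^{T_k}(x))=f(x)$, hence the first limit. It also shows that the time average
  equals the mean of $f$ over this cycle, read at the offset of $0$ in $B_k$.

  Let $C$ be a cycle containing a composite node of length $n$, and let $U$ be
  uniform on $C$. By theorem~\ref{thm:cycles} we have $|C|\geq c_n/2$. By
  lemma~\ref{lm:many}, the Shannon entropy of $U$ is thus $n\ln|S|-o(n)$. For
  $0\leq i\leq n-m$, let $U_i$ be the factor of length $m$ of $U$ at offset $i$, and
  write its entropy as $m\ln|S|-\Delta_i$. Factors whose offsets are congruent
  modulo $m$ are disjoint. Applying subadditivity of entropy to each of the $m$
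  classes gives $\sum_i\Delta_i=o(n)$. Pinsker's inequality \cite{CoverThomas}
  gives
  \[\Bigl|\mathbb{E}f(U_i)-\int f\,d\mu\Bigr|\leq\sqrt{2\Delta_i}.\]

  Fix $\gamma>0$. Call an offset \emph{bad} if it exceeds $n-m$ or if the left-hand
  side exceeds $\gamma$. By the above, there is $n_0$ such that at most a fraction
  $\gamma$ of the offsets are bad in any composite node of length $n\geq n_0$. By the
  ergodic theorem for $\sigma$, the probability that $0$ is at a bad offset of a
  composite $k$-block of length at least $n_0$ is at most $\gamma$, for every $k$.

  Finally, the zone containing $0$ is finite and does not depend on $k$. So by
  lemma~\ref{lm:blocks} it is likely that $x|_{B_k}$ is composite and has length at
  least $n_0$. The second limit follows.\qed
\end{pf}

\begin{cor}
  \label{cor:main}
  For the uniform measure, $F$ is ergodic, weakly mixing and rigid. It has no
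  non-trivial mixing factor, and in particular it is not mixing. Its spectrum on
  the functions of mean zero is purely singular continuous.
\end{cor}
\begin{pf}
  Apply theorem~\ref{thm:main} with $\nu=\mu$. Both limits hold in $L^2(\mu)$, and
  they extend to all $f\in L^2(\mu)$ by density. The first one is rigidity. The
  second one shows that invariant functions are constant.

  By ergodicity, the eigenspaces of $F$ have dimension one. They are preserved by
  $\sigma$, so an eigenfunction of $F$ is an eigenfunction of the Bernoulli shift,
  and is constant. Thus $F$ is weakly mixing.

  If $A$ is measurable with respect to a mixing factor, then
  $\mu(A\cap F^{-T_k}A)$ tends both to $\mu(A)$ and to $\mu(A)^2$. So $\mu(A)$ is
  $0$ or $1$.

  Let $\xi$ be the spectral measure on the unit circle of a function of mean zero.
  It has no atom, by weak mixing. Rigidity gives
  $\int|\zeta^{T_k}-1|^2\,d\xi(\zeta)\to0$. By the Riemann--Lebesgue lemma, the
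  contribution of the absolutely continuous part of $\xi$ to this integral tends to
  twice its mass. Hence this part is zero.\qed
\end{pf}

\begin{cor}
  \label{cor:dim}
  In every dimension $d\geq1$ there is a reversible CA on $S^{\ZZ^d}$ which is
  weakly mixing and rigid for the uniform measure.
\end{cor}
\begin{pf}
  Apply $F$ to each line parallel to the first axis. A countable product of weakly
  mixing systems is weakly mixing, and all factors are rigid along the same
  sequence $(T_k)$.\qed
\end{pf}

The state set of $F$ is very large, and assertion 3 of
theorem~\ref{thm:cycles} uses the size of $W$.

\begin{openpb}
  Is there an ergodic CA with two states which is not mixing?
\end{openpb}

For $\nu\neq\mu$, theorem~\ref{thm:main} controls the time averages only at the
times $T_k$.

\begin{openpb}
  Is there a rigid CA for which the time averages of every Bernoulli measure of
  full support converge to $\mu$ along all times?
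\end{openpb}

\section{Summary of results}

For the uniform measure and in every dimension, the relations between the three
basic properties of a CA are now known:
\[\text{mixing}\ \Longrightarrow\ \text{weakly mixing}\ \Longleftrightarrow\
\text{ergodic},\]
and the first implication cannot be reversed, even for reversible CA
(corollaries~\ref{cor:main} and~\ref{cor:dim}). An ergodic CA can be rigid and
have purely singular continuous spectrum. Its equidistribution and its recurrence
can moreover occur along the same times, simultaneously for all non-degenerate
initial measures (theorem~\ref{thm:main}).

\end{document}
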